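\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CCC}{\mathsf{C}}
\newcommand{\KKK}{\mathsf{K}}
\newcommand{\DDD}{\mathsf{D}}
\newcommand{\Mor}{\operatorname{\mathsf{Mor}}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\fmod}{\operatorname{\mathsf{mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Cone}{\operatorname{C}}
\newcommand{\HH}{\operatorname{H}}
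\newcommand{\TT}{\operatorname{T}}
\newcommand{\bo}{\mathrm{b}}

\title{$N$-complexes as ordinary complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iyama, Kato and Miyachi proved that the derived category $\DDD_N(\A)$ of $N$-complexes is triangle equivalent to $\DDD(\Mor_{N-2}(\A))$ when the abelian category $\A$ has coproducts and a set of compact projective generators. We give a short proof which works for every abelian category. First we observe that an $N$-complex over $\A$ is the same thing as an ordinary complex over $\Mor_{N-2}(\A)$ whose odd terms are constant. Then we bring any complex into this form by one pull-back and one push-out.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Sequences whose differential satisfies $d^N=0$ go back to Mayer \cite{Ma}, and their homological algebra to Kapranov \cite{Ka} and Dubois-Violette \cite{D}. Iyama, Kato and Miyachi \cite{IKM1} constructed the derived category $\DDD_N(\A)$ of these $N$-complexes over an abelian category $\A$. Their main theorem \cite[Theorems 4.2 and 4.10]{IKM1} identifies it with the ordinary derived category of the category $\Mor_{N-2}(\A)$ of sequences $M_1\to\cdots\to M_{N-1}$ in $\A$, provided that $\A$ has coproducts and a small subcategory of compact projective generators. Our purpose is to give an elementary proof of this theorem.

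The proof in \cite{IKM1} develops projective resolutions of unbounded $N$-complexes, finds a tilting subcategory, and applies Keller's Morita theorem for DG categories. For modules over an algebra, the theorem has been recovered in the theory of $Q$-shaped derived categories \cite{GHJS,J,S}, again through tilting objects. Closer to our approach are two papers which use explicit functors. Bahiraei, Hafezi and Nematbakhsh \cite{BHN} treat module categories. They define a functor on $N$-complexes of projective modules by matrices, check its properties by writing down homotopies, and pass to derived categories by projective resolutions. In \cite{IKM2}, an equivalence of homotopy categories is obtained over any additive category, with sequences of split monomorphisms in place of $\Mor_{N-2}$, by induction on $N$ and a comparison of two $2N$-gons of recollements.

We compare the categories of complexes themselves. In Section \ref{contraction}, we cut an $N$-complex $X$ into blocks:
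\[
\cdots\to X^0\to(X^1\to\cdots\to X^{N-1})\to X^N\to(X^{N+1}\to\cdots\to X^{2N-1})\to\cdots.
\]
Each bracket is an object of $\Mor_{N-2}(\A)$. So is each $X^{iN}$, when read as the \emph{constant} sequence $X^{iN}=\cdots=X^{iN}$. This turns $X$ into an ordinary complex $FX$, and nothing is lost.

\begin{theorem}[Theorem \ref{embedding}]
The functor $F$ identifies $N$-complexes over $\A$ with complexes over $\Mor_{N-2}(\A)$ whose odd terms are constant. Under this identification, $N$-quasi-isomorphisms correspond to quasi-isomorphisms.
\end{theorem}

Every object of $\Mor_{N-2}(\A)$ is functorially a subquotient of a constant one. In Section \ref{equivalence}, we use this to make the odd terms of any complex constant without changing its homology. This gives a quasi-inverse of $F$ on derived categories.

\begin{theorem}[Theorem \ref{main}]
For any abelian category $\A$ and $\natural=\text{nothing},+,-,\bo$, the functor $F$ induces a triangle equivalence
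\[
\DDD_N^\natural(\A)\simeq\DDD^\natural(\Mor_{N-2}(\A))
\]
which is the identity on $\Mor_{N-2}(\A)$.
\end{theorem}

The proof uses no projective objects, infinite coproducts, DG categories or recollements, and it treats the four boundedness conditions at once. From \cite{IKM1} we take only the definition of the triangulated category $\DDD_N^\natural(\A)$. The theorem also contains the full faithfulness of $\Mor_{N-2}(\A)\to\DDD_N^{\bo}(\A)$, which Brightbill and Miemietz \cite{BM} proved for arbitrary $\A$.

Several ingredients are old. The $N-1$ components of $FX$ and the maps between them appear in \cite[Section 3]{D}. Theorem \ref{embedding}(2) is a variant of Kapranov's acyclicity criterion \cite[Proposition 1.5]{Ka}, and can also be read off from the exact hexagons of \cite{D}. Lemma \ref{odd} is Verdier's elementary morphism \cite[III.2.1]{Ve}, carried out in all odd degrees at the same time; a version of that construction for $N$-complexes is used in \cite[Section 3.2]{IKM1} to build resolutions. What we add is the description of the image of $F$ and the quasi-inverse to which it leads.

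\section{Preliminaries}\label{preliminaries}

Throughout, $N\ge2$, $\A$ is an abelian category, and $\natural$ is one of nothing, $+$, $-$, $\bo$. Localizations are formed in a larger universe if necessary. We recall the definitions of \cite[Sections 2 and 3.1]{IKM1} and prove two standard lemmas.

For a sequence $X=(\cdots\to X^n\to X^{n+1}\to\cdots)$ in $\A$ and $a\le b$, let $d^{a,b}:X^a\to X^b$ be the composite. The sequence is an \emph{$N$-complex} if $d^{a,a+N}=0$ for all $a$. An $N$-complex is \emph{$N$-acyclic} if all its homologies
\[
\HH^a_{(r)}(X)=\Ker d^{a,a+r}/\Img d^{a+r-N,a}\qquad(a\in\mathbb{Z},\ 0<r<N)
\]
vanish. We write $\CCC_N^\natural(\A)$ for the category of all, bounded below, bounded above or bounded $N$-complexes, according to $\natural$.

For $A\in\A$, the $N$-complex $\mu^t(A)=(A=\cdots=A)$ in degrees $t-N+1,\dots,t$ is $N$-acyclic. Hence so is $I(X)=\bigoplus_t\mu^t(X^t)$, where the sum is finite in each degree. The morphisms $d^{n,t}$ $(n\le t<n+N)$ define a functorial monomorphism $\lambda_X:X\to I(X)$, whose cokernel is denoted by $\Sigma X$. The \emph{mapping cone} of $f:X\to X'$ is the push-out $\Cone(f)$ in the following diagram with exact rows.
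\begin{equation}\label{cone}
\vcenter{\xymatrix@R=1.5em{
0\ar[r]&X\ar[r]^{\lambda_X}\ar[d]_f&I(X)\ar[r]\ar[d]&\Sigma X\ar[r]\ar@{=}[d]&0\\
0\ar[r]&X'\ar[r]^{v}&\Cone(f)\ar[r]^{w}&\Sigma X\ar[r]&0
}}
\end{equation}
We call $f$ \emph{null-homotopic} if it factors through $\lambda_X$, and an \emph{$N$-quasi-isomorphism} if $\Cone(f)$ is $N$-acyclic. The homotopy category $\KKK_N^\natural(\A)$ is $\CCC_N^\natural(\A)$ modulo null-homotopic morphisms. It carries Happel's triangulation \cite[I.2]{Ha}, whose suspension is $\Sigma$ and whose triangles are, up to isomorphism, the sequences $(f,v,w)$. The derived category $\DDD_N^\natural(\A)$ is its Verdier quotient by the $N$-acyclic objects, that is, its localization at the $N$-quasi-isomorphisms.

For $N=2$ these are the usual notions. In that case we drop the subscript and write $[1]$ for the suspension. We use the classical fact that a short exact sequence $0\to U\to V\to W\to0$ of ordinary complexes gives a triangle $U\to V\to W\to U[1]$ in the derived category, whose \emph{connecting morphism} $W\to U[1]$ is functorial in the sequence (see \cite[10.4.9]{W}).

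\begin{lemma}\label{localization}
$\DDD_N^\natural(\A)$ is the localization of $\CCC_N^\natural(\A)$ at the $N$-quasi-isomorphisms.
\end{lemma}

\begin{proof}
Let $T$ be a functor on $\CCC_N^\natural(\A)$ which inverts $N$-quasi-isomorphisms. We have to show that $Tf=Tg$ whenever $f,g:X\to X'$ satisfy $f=g+h\lambda_X$ for some $h$. The inclusion $X'\to X'\oplus I(X)$ has cone $I(X')\oplus I(X)$, so $T$ inverts it. Both $(1\ h)$ and $(1\ 0)$ are left inverses of this inclusion, and hence $T(1\ h)=T(1\ 0)$. Composing with $T\binom{g}{\lambda_X}$ gives $Tf=Tg$.
\end{proof}

The second lemma lets us change the odd terms of an ordinary complex.

\begin{lemma}\label{odd}
Let $Y$ be a complex over an abelian category, and let $n$ run over the odd integers.
\begin{enumerate}
\item Any family of monomorphisms $u^n:Y^n\to E^n$ extends to a quasi-isomorphism $u:Y\to Y'$ with $Y'^n=E^n$ which has the following property. Given $f:Y\to Z$, any family $g^n:E^n\to Z^n$ with $g^nu^n=f^n$ extends uniquely to a morphism $g:Y'\to Z$ with $gu=f$.
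\item Any family of epimorphisms $p^n:P^n\to Y^n$ extends to a quasi-isomorphism $p:Y'\to Y$ with $Y'^n=P^n$ which has the following property. Given $f:Z\to Y$, any family $g^n:Z^n\to P^n$ with $p^ng^n=f^n$ extends uniquely to a morphism $g:Z\to Y'$ with $pg=f$.
\end{enumerate}
In \textup{(1)}, $Y'^{n+1}$ is a quotient of $E^n\oplus Y^{n+1}$. In \textup{(2)}, $Y'^{n-1}$ is a subobject of $Y^{n-1}\oplus P^n$.
\end{lemma}

\begin{proof}
By duality, it is enough to treat (1). Let $D(E^\bullet)$ be the direct sum of the acyclic complexes $E^n\xrightarrow{1}E^n$ in degrees $n,n+1$. A morphism $D(E^\bullet)\to Z$ is the same as a family of morphisms $E^n\to Z^n$. In particular, there is a morphism $D(Y^\bullet)\to Y$ which is the identity in odd degrees. Form the push-out
\[\xymatrix@R=1.5em@C=4em{
D(Y^\bullet)\ar[r]^{D(u^\bullet)}\ar[d]&D(E^\bullet)\ar[d]\\
Y\ar[r]^u&Y'.
}\]
The terms of $Y'$ are as stated, and the required property is the universal property of the push-out. Since $D(u^\bullet)$ is a monomorphism, $u$ is a monomorphism with the same cokernel $D(\Cok u^\bullet)$. This cokernel is acyclic, so $u$ is a quasi-isomorphism.
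\end{proof}

\section{Contraction of $N$-complexes}\label{contraction}

In this section we regard $N$-complexes as ordinary complexes. Let $\M=\Mor_{N-2}(\A)$ be the abelian category of sequences $M=(M_1\to\cdots\to M_{N-1})$ in $\A$. Exactness in $\M$ is tested in each component. The objects $\Delta A=(A\xrightarrow{1}\cdots\xrightarrow{1}A)$ are called \emph{constant}. Taking the first and the last component, respectively, gives bijections
\begin{equation}\label{adjoint}
\Hom_\M(\Delta A,M)\simeq\Hom_\A(A,M_1),\qquad
\Hom_\M(M,\Delta A)\simeq\Hom_\A(M_{N-1},A).
\end{equation}

\begin{definition}
The exact functor $F:\CCC_N^\natural(\A)\to\CCC^\natural(\M)$ is given by
\[
(FX)^{2i-1}=\Delta X^{iN},\qquad(FX)^{2i}=(X^{iN+1}\to\cdots\to X^{iN+N-1}).
\]
The differentials of $FX$ correspond under \eqref{adjoint} to $X^{iN}\to X^{iN+1}$ and $X^{iN+N-1}\to X^{(i+1)N}$. Thus, for $0<r<N$, the $r$-th component of $FX$ is the complex
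\begin{equation}\label{component}
\cdots\to X^{iN}\to X^{iN+r}\to X^{(i+1)N}\to X^{(i+1)N+r}\to\cdots.
\end{equation}
\end{definition}

\begin{theorem}\label{embedding}
The functor $F$ has the following properties.
\begin{enumerate}
\item It is an isomorphism from $\CCC_N^\natural(\A)$ onto the full subcategory of $\CCC^\natural(\M)$ of complexes with constant odd terms.
\item An $N$-complex $X$ is $N$-acyclic if and only if $FX$ is acyclic.
\item A morphism $f$ is an $N$-quasi-isomorphism if and only if $Ff$ is a quasi-isomorphism. The induced functor $F:\DDD_N^\natural(\A)\to\DDD^\natural(\M)$ is a triangle functor.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Ignore the relations $d^N=0$ and $d^2=0$ for a moment. By \eqref{adjoint}, the rule $F$ identifies the category of all $\mathbb{Z}$-indexed sequences in $\A$ with that of all $\mathbb{Z}$-indexed sequences in $\M$ with constant odd terms, and it respects boundedness on either side. As $r$ varies, the composites of two consecutive arrows in \eqref{component} are exactly the morphisms $d^{a,a+N}$ with $a\in\mathbb{Z}$. So $FX$ is a complex if and only if $X$ is an $N$-complex.

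(2) By definition, $X$ is $N$-acyclic if and only if
\begin{equation}\label{exact}
\Ker d^{a,b}=\Img d^{b-N,a}
\end{equation}
for all $a,b$ with $b-N<a<b$. By \eqref{component}, $FX$ is acyclic if and only if this holds whenever $a$ or $b$ is a multiple of $N$. Assume the latter, and suppose that neither $a$ nor $b$ is a multiple of $N$. Let $m$ be the multiple of $N$ with $b-N<m<b$.

If $m<a$, then $\Ker d^{a,b}\subset\Ker d^{a,m+N}=\Img d^{m,a}$, and therefore
\[
\Ker d^{a,b}=d^{m,a}(\Ker d^{m,b})=d^{m,a}(\Img d^{b-N,m})=\Img d^{b-N,a}.
\]
If $a<m$, then $\Img d^{b-N,a}\supset\Img d^{m-N,a}=\Ker d^{a,m}$, and therefore
\[
\Img d^{b-N,a}=(d^{a,m})^{-1}(\Img d^{b-N,m})=(d^{a,m})^{-1}(\Ker d^{m,b})=\Ker d^{a,b}.
\]
Thus \eqref{exact} holds in all cases.

(3) Since $FI(X)$ is acyclic, $F$ induces a functor $\KKK_N^\natural(\A)\to\DDD^\natural(\M)$. Apply the exact functor $F$ to \eqref{cone}. The connecting morphism $\delta_X:F\Sigma X\to(FX)[1]$ of the upper row is functorial in $X$, and it is an isomorphism because $FI(X)$ is acyclic. By functoriality, the connecting morphism of the lower row is $(Ff)[1]\,\delta_X$. So $(Fv,\,Fw,\,(Ff)[1]\,\delta_X)$ is a triangle. Replacing its third vertex by means of $\alpha_X=-\delta_X$ and rotating, we obtain a triangle
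\[
FX\xrightarrow{Ff}FX'\xrightarrow{Fv}F\Cone(f)\xrightarrow{\alpha_XFw}(FX)[1].
\]
Hence $(F,\alpha)$ is a triangle functor, and $Ff$ is a quasi-isomorphism if and only if $F\Cone(f)$ is acyclic. By (2), this means that $f$ is an $N$-quasi-isomorphism. In particular, the triangle functor passes to the Verdier quotient $\DDD_N^\natural(\A)$.
\end{proof}

\section{Equivalence of derived categories}\label{equivalence}

We now prove the main theorem. An object of $\M$ is regarded both as an $N$-complex in degrees $1,\dots,N-1$ and as a complex over $\M$ in degree $0$.

\begin{theorem}\label{main}
For any abelian category $\A$ and $\natural=\text{nothing},+,-,\bo$, the functor
\[
F:\DDD_N^\natural(\A)\to\DDD^\natural(\Mor_{N-2}(\A))
\]
is a triangle equivalence. It is the identity on $\Mor_{N-2}(\A)$, and the equivalences for $\natural=+,-,\bo$ are restrictions of the unbounded one.
\end{theorem}

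To construct a quasi-inverse, we write each $M\in\M$ as a subquotient of a constant object. Let
\[
P(M)=(M_1\subset M_1\oplus M_2\subset\cdots\subset M_1\oplus\cdots\oplus M_{N-1}).
\]
We have functorial morphisms
\[
M\xleftarrow{\ \pi_M\ }P(M)\xrightarrow{\ \iota_M\ }\Delta(M_1\oplus\cdots\oplus M_{N-1}),
\]
where $\iota_M$ is the inclusion and the $r$-th component of $\pi_M$ consists of the composites $M_s\to M_r$ $(s\le r)$. The summand $s=r$ shows that $\pi_M$ is an epimorphism. The last component of $\iota_M$ is the identity. So, by \eqref{adjoint}, every morphism from $P(M)$ to a constant object factors uniquely through $\iota_M$.

\begin{proposition}\label{inverse}
There are functors $Q:\CCC^\natural(\M)\to\CCC^\natural(\M)$ and $G:\CCC^\natural(\M)\to\CCC_N^\natural(\A)$, and functorial quasi-isomorphisms
\[
Y\xleftarrow{\ p_Y\ }QY\xrightarrow{\ u_Y\ }FGY,
\]
with the following property.
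\begin{itemize}
\item[$(*)$] For any $N$-complex $X$, every morphism $QY\to FX$ is of the form $(Fg)u_Y$ for a unique morphism $g:GY\to X$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma \ref{odd}(2) to $Y$ and the epimorphisms $\pi_{Y^n}$ ($n$ odd). We get a quasi-isomorphism $p_Y:QY\to Y$, where $QY$ has odd terms $P(Y^n)$. Next apply Lemma \ref{odd}(1) to $QY$ and the monomorphisms $\iota_{Y^n}$. We get a quasi-isomorphism $u_Y$ from $QY$ to a complex with constant odd terms. Both new complexes vanish in degree $j$ if $Y^{j-1}=Y^j=Y^{j+1}=0$, so they lie in $\CCC^\natural(\M)$. By Theorem \ref{embedding}(1), the second is $FGY$ for a unique $GY\in\CCC_N^\natural(\A)$.

The odd components of a morphism $QY\to FX$ have constant targets, so they factor uniquely through the $\iota_{Y^n}$. By Lemma \ref{odd}(1), the morphism itself factors uniquely through $u_Y$. As $F$ is fully faithful on $N$-complexes, this proves $(*)$.

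For $f:Y\to Z$, Lemma \ref{odd}(2) gives a unique $Qf:QY\to QZ$ with odd components $P(f^n)$ and $p_Z(Qf)=fp_Y$. Then $(*)$ gives a unique $Gf:GY\to GZ$ with $(FGf)u_Y=u_Z(Qf)$. By uniqueness, $Q$ and $G$ are functors, and the two equations say that $p$ and $u$ are functorial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f$ is a quasi-isomorphism in $\CCC^\natural(\M)$, then so is $FGf$ by Proposition \ref{inverse}, and hence $Gf$ is an $N$-quasi-isomorphism by Theorem \ref{embedding}(3). By Lemma \ref{localization} for ordinary complexes, $G$ induces a functor $\DDD^\natural(\M)\to\DDD_N^\natural(\A)$, and $up^{-1}$ is an isomorphism $1\simeq FG$ of functors on $\DDD^\natural(\M)$.

For $X\in\CCC_N^\natural(\A)$, property $(*)$ gives a unique morphism $\varepsilon_X:GFX\to X$ with
\[
(F\varepsilon_X)u_{FX}=p_{FX}.
\]
It is functorial in $X$, since for $f:X\to X'$ both $f\varepsilon_X$ and $\varepsilon_{X'}(GFf)$ correspond under $(*)$ to $(Ff)p_{FX}=p_{FX'}(QFf)$. As $u_{FX}$ and $p_{FX}$ are quasi-isomorphisms, so is $F\varepsilon_X$. Hence $\varepsilon_X$ is an $N$-quasi-isomorphism, and by Lemma \ref{localization}, $\varepsilon$ is an isomorphism $GF\simeq1$ of functors on $\DDD_N^\natural(\A)$.

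Thus the triangle functor $F$ is an equivalence. The remaining assertions hold because the formula for $F$ is the identity on $\M$ and does not depend on $\natural$.
\end{proof}

\begin{example}
Let $N=3$, $M=(A\xrightarrow{f}B)$ and $Y=M[1]$. Then $QY$ is $(0\to A)\to(A\to A\oplus B)$ in degrees $-2,-1$, and $FGY$ is
\[
(0\to A)\longrightarrow\Delta(A\oplus B)\longrightarrow(B\to0)
\]
in degrees $-2,-1,0$. Removing the brackets, we find that $GY$ is the $3$-complex
\[
A\xrightarrow{\binom{1}{-f}}A\oplus B\xrightarrow{(0\ 1)}B
\]
in degrees $-1,0,1$. This is isomorphic to $\Sigma M$, as Theorem \ref{main} predicts.
\end{example}

We close with the description of homologies and the case of rings (compare \cite[Propositions 4.11 and 4.15(2)]{IKM1}). Here $\TT_{N-1}(R)$ is the upper triangular matrix ring over a ring $R$, and $\Mod R$ (resp., $\fmod R$) is the category of all (resp., finitely presented) right $R$-modules.

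\begin{corollary}
Let $\natural=\text{nothing},+,-,\bo$.
\begin{enumerate}
\item For $X\in\DDD_N^\natural(\A)$ and $i\in\mathbb{Z}$, we have
\begin{align*}
\HH^{2i-1}(FX)&=\bigl(\HH^{iN}_{(1)}(X)\to\HH^{iN}_{(2)}(X)\to\cdots\to\HH^{iN}_{(N-1)}(X)\bigr),\\
\HH^{2i}(FX)&=\bigl(\HH^{iN+1}_{(N-1)}(X)\to\HH^{iN+2}_{(N-2)}(X)\to\cdots\to\HH^{iN+N-1}_{(1)}(X)\bigr).
\end{align*}
\item For any ring $R$, there is a triangle equivalence
\[
\DDD_N^\natural(\Mod R)\simeq\DDD^\natural(\Mod\TT_{N-1}(R)).
\]
If $R$ is right coherent, the same holds with $\fmod$ in place of $\Mod$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take the homology of \eqref{component}.

(2) The functor $M\mapsto\bigoplus_rM_r$ identifies $\Mor_{N-2}(\Mod R)$ with $\Mod\TT_{N-1}(R)$. Since $\TT_{N-1}(R)$ is a free $R$-module of finite rank, a module over it is finitely presented if and only if it is so over $R$. Hence $\Mor_{N-2}(\fmod R)$ corresponds to $\fmod\TT_{N-1}(R)$. Apply Theorem \ref{main} to $\Mod R$, and to $\fmod R$, which is abelian when $R$ is right coherent.
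\end{proof}

\end{document}
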